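# An injective proof of the banned sequence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chase and Freitag proved that a hereditary $k$-fold banned binary sequence problem of length $n$ has at most $\sum_{r<k}\binom nr$ solutions. We prove this by writing down an injection from the solutions to the sets of fewer than $k$ positions. The injection is defined by a single extremal choice. The proof uses no induction, binomial identity, shifting or linear algebra. The same argument gives the theorem over every finite alphabet, as well as Walker's generalization.

## 1. The theorem and its known proofs

Fix $j\ge2$ and $1\le k\le n$, and write $[n]=\{0,\dots,n-1\}$. A *word* is a function $x\colon[n]\to[j]$. A *pattern* on $S\subseteq[n]$ is a function $S\to[j]$.

A *$k$-fold banned $j$-ary sequence problem* $f$ of length $n$ assigns to each $k$-set $S\subseteq[n]$, and each pattern $X$ on $[n]\setminus S$, a nonempty set $f(S,X)$ of patterns on $S$. A word $x$ is *allowed at $S$* if $x|_S\notin f(S,x|_{[n]\setminus S})$. It is a *solution* if it is allowed at every $k$-set.

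Call a set $T$ of words an **$S$-tree** if

- **(T1)** every pattern on $S$ is the restriction of a word of $T$, and
- **(T2)** any two distinct words of $T$ first differ at a position in $S$.

The problem $f$ is *hereditary* if, for every $k$-set $S$, no $S$-tree consists entirely of words allowed at $S$. This is the definition in [CF], where the words of the tree are written $X_\alpha\wedge Z_\alpha$.

The main theorem of [CF] and its extension to larger alphabets are as follows.

**Theorem 1** ([CF, Theorem 3.7]). *A hereditary $k$-fold banned binary sequence problem of length $n$ has at most $\sum_{r=0}^{k-1}\binom nr$ solutions.*

**Theorem 2** ([CF, Theorem 5.3]). *A hereditary $k$-fold banned $j$-ary sequence problem of length $n$ has at most $\sum_{r=0}^{k-1}\binom nr(j-1)^{n-r}$ solutions.*

Theorem 1 implies both the Sauer–Shelah lemma and Bhaskar's version of it for Littlestone dimension [B].

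### Previous proofs

Chase and Freitag use induction on $n$ and $k$. They construct two smaller problems, verify that both are hereditary, and solve a recurrence for the number of banned words.

The simplest proof of these theorems that I know in the literature is Walker's [W]. He works directly with the set of solutions and inducts on $n$. In the binary case he passes to two sets of words of length $n-1$: those with at least one extension in the set, and those with two. He bounds the height of the trees in each, applies the induction hypothesis twice, and adds the results by Pascal's identity. A weighted version handles larger alphabets.

Theorem 1 also follows from earlier work of Anstee, Rónyai and Sali [ARS]. Up to reversing the coordinates, a set $A\subseteq\{0,1\}^n$ contains an $S$-tree exactly when it *order-shatters* $S$ in their sense. They prove by induction that exactly $|A|$ sets are order-shattered, which refines Pajor's form of the Sauer–Shelah lemma [P]. Closely related inductions appear in [PST] for trees and in [ST] for games. The order-shattered sets can also be produced by $n$ successive down-shifts [SY]. Viewed as standard monomials, they can be matched with the points of $A$ by the recursive algorithm of Cerlienco and Mureddu [CM].

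### What is new

The bounds and the notion of a tree are known. So is the operation of joining two trees at a common node, which is used for example in [PST, Lemma 3]. The contribution here is the non-recursive labelling $(*)$ below and the direct proof that it is injective. To my knowledge this argument is new.

It removes the induction, its boundary cases, the derived sets of shorter words and the binomial recurrence. What remains is one definition and one comparison of two words. None of the results cited above is used.

## 2. Proof of Theorem 1

Trees can be *pruned*: if $U\subseteq S$, then the words of an $S$-tree that vanish on $S\setminus U$ form a $U$-tree. Indeed, every pattern on $U$ can be extended by zeros, and two such words cannot differ on $S\setminus U$.

Let $A$ be the set of solutions. By heredity, $A$ contains no $S$-tree with $|S|=k$, and by pruning it contains none with $|S|>k$. Give each $S\subseteq[n]$ the weight $\sum_{s\in S}2^s$, and label each $x\in A$ with

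$$\text{the heaviest } S \text{ such that } x \text{ vanishes on } S \text{ and lies in an } S\text{-tree } T_x\subseteq A. \tag{$*$}$$

The label exists because $\{x\}$ is an $\varnothing$-tree. Every label has fewer than $k$ elements, so it suffices to show that the labels are distinct.

Suppose that $x\ne y$ have the same label $S$. Let $i$ be the first position where they differ, say $x(i)=0$ and $y(i)=1$. Since $y$ vanishes on $S$, we have $i\notin S$. Put $U=\{s\in S:s>i\}$, and prune $T_x$ and $T_y$ to $U$-trees. These still contain $x$ and $y$ respectively. So by (T2), at positions $0,\dots,i$ every word of the first agrees with $x$, and every word of the second agrees with $y$.

Their union is therefore a $(\{i\}\cup U)$-tree: it shows each pattern on $U$ with each letter at $i$, and words from different halves first differ at $i$. It contains $x$, which vanishes on $\{i\}\cup U$. But $\{i\}\cup U$ is heavier than $S$, because $2^i>\sum_{s<i}2^s$. This contradicts the choice of the label of $x$. $\qquad\blacksquare$

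## 3. Proof of Theorem 2

The only change is that we join $j$ trees instead of two. Label the solutions by $(*)$. As before, every label has fewer than $k$ elements, so it suffices to show that at most $(j-1)^{n-|S|}$ words have a given label $S$.

Spell such a word from left to right. At a position in $S$ the letter must be $0$. We claim that at a position $i\notin S$, at most $j-1$ letters can follow any given prefix. Multiplying the numbers of choices then gives the bound.

If the claim fails, there are words $x_0,\dots,x_{j-1}$ with label $S$ that agree before $i$ and satisfy $x_a(i)=a$. Put $U=\{s\in S:s>i\}$ and prune each $T_{x_a}$ to a $U$-tree. This tree contains $x_a$, so all its words agree with $x_a$ at positions $0,\dots,i$. The union of these $j$ trees is therefore a $(\{i\}\cup U)$-tree. It contains $x_0$, which vanishes on $\{i\}\cup U$. Since $\{i\}\cup U$ is heavier than $S$, this contradicts the choice of the label of $x_0$. $\qquad\blacksquare$

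## 4. Complements

Nothing in this section is needed for Theorems 1 and 2.

### The extremal example

Ban only the all-zero pattern on each $k$-set. This problem is hereditary by (T1). Its solutions are the words with fewer than $k$ zeros, so both bounds are attained. If a solution has zero set $S$, then varying its letters on $S$ gives an $S$-tree of solutions, so its label is $S$. Thus $(*)$ extends the obvious way of counting this example to every hereditary problem.

### The Sauer–Shelah lemmas

The proof of injectivity did not use heredity. For every $A\subseteq\{0,1\}^n$, the rule $(*)$ injects $A$ into the family of sets $S$ for which $A$ contains an $S$-tree.

By (T1), each such $S$ is shattered by $A$. Hence $A$ shatters at least $|A|$ sets, which is Pajor's form of the Sauer–Shelah lemma.

Now let $A$ be the set of properly labelled leaves of a binary element tree, in the sense of [B, CF]. Given an $S$-tree in $A$, take the prefixes of its words whose lengths lie in $S$. These nodes form an element tree of height $|S|$, all of whose leaves can be properly labelled. So $|S|$ is at most the Littlestone dimension $d$, and we obtain Bhaskar's bound $|A|\le\sum_{r\le d}\binom nr$.

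### Walker's generalization

Walker also treats $\ell$-ary trees inside $[j]^n$, for $2\le\ell\le j$. The labelling covers this case too.

Call a nonempty set $T$ of words an *$(S,\ell)$-tree* if each prefix of length $i<n$ occurring in $T$ is followed in $T$ by exactly $\ell$ different letters when $i\in S$, and by exactly one letter when $i\notin S$.

**Theorem 3** (Walker [W]). *If $A\subseteq[j]^n$ contains no $(S,\ell)$-tree with $|S|>d$, then*

$$|A|\le\sum_{r=0}^{d}\binom nr(j-\ell+1)^r(\ell-1)^{n-r}.$$

*Proof.* Call the letters $0,\dots,j-\ell$ *low*. Any $\ell$ distinct letters include a low one. Label $x\in A$ with the heaviest $S$ such that $x$ has only low letters on $S$ and lies in an $(S,\ell)$-tree $T_x\subseteq A$.

Suppose that $\ell$ words with label $S$ agree before a position $i\notin S$ and have distinct letters at $i$. For each such word $x$, keep the words of $T_x$ that agree with $x$ at positions $0,\dots,i$. Together the kept words form an $(S',\ell)$-tree, where $S'=\{i\}\cup\{s\in S:s>i\}$ is heavier than $S$. One of the $\ell$ words has a low letter at $i$, which contradicts the choice of its label.

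So in spelling a word with label $S$, there are at most $j-\ell+1$ choices at each position in $S$, and at most $\ell-1$ at each other position. Summing over all $S$ with $|S|\le d$ gives the bound. $\qquad\blacksquare$
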